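\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title[Critical level modules in odd characteristic]{Irreducible modules for the affine Lie algebra $A_1^{(1)}$ at the critical level in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine Lie algebras, critical level, modular representations, $Z$-algebras, Clifford algebras, Rogers--Ramanujan--Gordon products}

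\begin{abstract}
We determine the characters of all irreducible highest weight $A_1^{(1)}$--modules at the critical level over a field of characteristic $p>2$. The main case is that of the integrable modules of level $p-2$. We show that their principal vacuum spaces become irreducible Clifford modules after tensoring with a Fock space in the variable $z^p$. As a consequence, the decomposition numbers of the Weyl modules of level $p-2$ are the coefficients of the Rogers--Ramanujan--Gordon products of modulus $p$.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the characters of integrable highest weight modules for an affine Lie algebra are given by the Weyl--Kac formula. In characteristic $p$ this formula only describes the Weyl modules, and the irreducible characters are an open problem already for $A_1^{(1)}$. At level one the determinant of the contravariant form is known \cite{BK}. At higher levels Weyl modules are often reducible, even when $p$ is not small \cite{Lai}.

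The study of the critical level in characteristic $p$ was started by Mathieu \cite{Mat}, who found the irreducible character for the highest weight $-\rho$. Arakawa and Wang \cite{AW} interpreted his formula by means of baby Wakimoto modules. The modular analogue of the Feigin--Frenkel center is studied in \cite{ATV} and \cite{DL}. For $A_1^{(1)}$ there are $p-1$ further restricted highest weights at the critical level, namely the dominant weights of level $p-2$. To our knowledge their characters were not known for any $p\ge5$.

In this paper we solve the critical level character problem for $A_1^{(1)}$ in every odd characteristic. Let $K$ be a field of characteristic $p>2$. For $\nu\in K$ let $L_\nu$ be the irreducible graded highest weight module for $\widehat{sl_2}$ over $K$ of level $-2$ on whose highest weight vector $h(0)$ acts by $\nu$. We normalize characters so that the highest weight contributes $1$, and we put $y=e^{\alpha}$, $q=e^{-\delta}$ and
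$$D(y,q)=\prod_{n\ge1}(1-y^{-1}q^{n-1})(1-yq^n).$$

\begin{theorem}\label{main}
\textup{(1)} If $\nu=m-1$ with $m\in\{1,\dots,p-1\}$, then
$$\ch L_\nu=\frac{\sum_{j\in\Z}\bigl(y^{pj}q^{pj^2+mj}-y^{pj-m}q^{pj^2-mj}\bigr)}
{D(y,q)\prod_{n\ge1}(1-q^{pn})(1-q^{pn-m})(1-q^{pn-p+m})}.$$

\textup{(2)} For all other $\nu\in K$ we have $\ch L_\nu=D(y^p,q^p)/D(y,q)$.
\end{theorem}

The case $\nu=-1$ of (2) is Mathieu's formula. The rest of (2) is proved by similar, elementary arguments in Section \ref{baby}. The main result is (1), and it can be restated in terms of decomposition numbers. Put
\begin{equation}\label{weight}
\lambda=(p-1-m)\Lambda_0+(m-1)\Lambda_1,\qquad 1\le m\le p-1 .
\end{equation}
Let $V(\lambda)$ be the Weyl module in characteristic $p$ and $L(\lambda)$ its irreducible quotient.

\begin{theorem}\label{decomp}
Every composition factor of $V(\lambda)$ has the form $L(\lambda-n\delta)$, and
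$$\sum_{n\ge0}[V(\lambda):L(\lambda-n\delta)]\,q^n=\prod_{\substack{n\ge1\\ n\not\equiv0,\pm m \bmod p}}\frac1{1-q^n}.$$
\end{theorem}

These are the products in Gordon's generalization \cite{Go} of the Rogers--Ramanujan identities. Theorem \ref{main}(1) and Theorem \ref{decomp} will be proved in Section \ref{characters}.

Our method comes from the work of Adamovi\'c, Jing and Misra \cite{AJM}, which builds on \cite{A} and \cite{DJM}. They showed that, over $\mathbb C$ and at level $-2$, the principal $Z$-algebra of Lepowsky and Wilson \cite{LW2} is generated by one odd field whose anticommutators are central. Irreducibility is then decided by the Gram matrix of a Clifford algebra.

This does not apply directly in characteristic $p$. The $Z$-operators involve exponentials, which we obtain from the integral form of the module of level $k=p-2$. Their commutation relations contain the exponent $2/k=-1+p/k$, whereas fermions require the exponent $-1$. However, modulo $p$ the extra factor is a function of $p$-th powers. We cancel it by a vertex operator in the variable $z^p$, acting on an auxiliary Fock space $\Pi$. This gives the following realization.

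\begin{theorem}\label{real}
Let $\overline\Omega$ be the vacuum space of $L(\lambda)$ for the principal Heisenberg algebra with divided powers. There are operators $G(n)$, $n\in\Z$, on $\overline\Omega\otimes\Pi$ such that
$$\{G(n),G(n')\}=2(-1)^n(m^2-n^2)\,\delta_{n+n',0}.$$
The vectors
$$G(-n_1)\cdots G(-n_r)(v\otimes1),\qquad r\ge0,\quad n_1>\dots>n_r>0,\quad n_i\not\equiv\pm m \bmod p,$$
where $v$ is the highest weight vector, form a basis of $\overline\Omega\otimes\Pi$.
\end{theorem}

The proof will be presented in Section \ref{clifford}. In the bases of \cite{AJM} at most one mode is omitted, while here two residue classes are omitted. We do not treat $p=2$ or algebras of higher rank (see Remark \ref{higher}).

\section{Weyl modules and Fock spaces}

Throughout, $p$ is an odd prime, $\cO=\Z_{(p)}$, $\F=\F_p$, $k=p-2$, and $\lambda$ is the weight (\ref{weight}). Note that $2$, $k$ and $k!$ are units of $\cO$. For a series $f$ with constant term $1$ and coefficients in an $\cO$--algebra, and for $\gamma\in\cO$, the power $f^\gamma=\sum_j\binom\gamma j(f-1)^j$ has coefficients in the same algebra. Its formation commutes with reduction modulo $p$.

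\subsection{The principal basis}
Let $\g$ be the Lie algebra over $\cO$ with basis $e(n),f(n),h(n)$, $n\in\Z$, and central element $c$, with
$$[x(i),x'(j)]=[x,x'](i+j)+i\,\delta_{i+j,0}\operatorname{tr}(xx')\,c .$$
Its Chevalley generators are $e_1=e(0)$, $f_1=f(0)$, $e_0=f(1)$, $f_0=e(-1)$. Modules are graded by $\Z\alpha+\Z\delta$. A vector of \emph{degree} $(j,d)$ contributes $y^jq^d$ to the character, and its \emph{principal degree} is $2d-j$. Set
$$E(z)=\sum_n e(n)z^{-2n-1},\quad F(z)=\sum_n f(n)z^{-2n+1},\quad H(z)=\sum_n h(n)z^{-2n}-\frac c2,$$
$$B(z)=E(z)+F(z)=\sum_{n\text{ odd}}B(n)z^{-n},\qquad X(z)=H(z)-E(z)+F(z)=\sum_{n\in\Z}X(n)z^{-n}.$$
The elements $B(n),X(n),c$ form a basis of $\g$. The operators $B(n)$ and $X(n)$ lower the principal degree by $n$, and
\begin{equation}\label{rel}
\begin{gathered}
{}[B(i),B(j)]=i\,\delta_{i+j,0}\,c,\qquad [B(i),X(z)]=2z^iX(z),\\
[X(i),X(w)]=(-w)^i\bigl(-2B(w)+ic\bigr).
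\end{gathered}
\end{equation}
Define
$$\Gamma^-(z)=\exp\Bigl(2\sum_{n>0\text{ odd}}\frac{B(-n)}nz^n\Bigr),\qquad
\Gamma^+(z)=\exp\Bigl(-2\sum_{n>0\text{ odd}}\frac{B(n)}nz^{-n}\Bigr),$$
and let $\varphi(x)=(1-x)/(1+x)\in\Z[[x]]$. On a module of level $\kappa$ we have
\begin{equation}\label{contr}
\Gamma^+(z)\Gamma^-(w)=\varphi(w/z)^{2\kappa}\,\Gamma^-(w)\Gamma^+(z),\qquad \Gamma^\pm(-z)=\Gamma^\pm(z)^{-1}.
\end{equation}
The anti-involution $\dagger$ with $e(n)^\dagger=f(-n)$ and $h(n)^\dagger=h(-n)$ satisfies
$$B(n)^\dagger=B(-n),\qquad X(z)^\dagger=X(-1/z),\qquad \Gamma^\pm(z)^\dagger=\Gamma^\mp(-1/z).$$

\subsection{Weyl modules}
Let $U$ be the $\cO$--subalgebra of $U(\g\otimes\Q)$ generated by the divided powers $e_i^{(r)}$ and $f_i^{(r)}$. By Garland \cite{Ga}, $U$ contains all $e(n)^{(r)}$ and $f(n)^{(r)}$, and the coefficients of the series
$$P_\pm(z)=\exp\Bigl(-\sum_{n>0}h(\pm n)z^n/n\Bigr).$$
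Let $V_\Q$ be the integrable module over $\Q$ with highest weight vector $v$ of weight $\lambda$. It has level $k$, and $X(0)v=(m-p/2)v$. The contravariant form with $(v,v)=1$ takes values in $\cO$ on the lattice $V_\cO=Uv$. The Weyl module is $V(\lambda)=V_\cO/pV_\cO$, and $L(\lambda)$ is its quotient by the radical of the form.

\begin{lemma}\label{lattice}
\textup{(1)} $V_\cO=U(\g)v$. Consequently $L(\lambda)\otimes_\F K\cong L_{m-1}$.

\textup{(2)} For $\gamma\in\cO$ the coefficients of $\Gamma^\pm(z)^\gamma$ lie in $U$.
\end{lemma}

\begin{proof}
(1) We follow the usual argument for restricted weights. For $x\in\g$,
$$f_i^{(r)}x=\sum_{j=0}^{2}\frac{(\operatorname{ad}f_i)^j(x)}{j!}\,f_i^{(r-j)} .$$
If $f_i^{(r)}v\ne0$ then $r<p$, so $f_i^{(r)}v\in U(\g)v$. Hence $U(\g)v$ is stable under all $f_i^{(r)}$, and it equals $V_\cO$. A proper graded $\g$--submodule of $L(\lambda)\otimes K$ does not contain $v$. It is therefore orthogonal to $U(\g)v$, and so it is zero.

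(2) The positive part of $\g$ embeds in $sl_2(\Q[t])$, and $B(n)$ maps to the $n$-th power of $\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$. So $\Gamma^+(-1/z)$ corresponds to the matrix
$$\frac1{1-z^2t}\begin{pmatrix}1+z^2t&2z\\2zt&1+z^2t\end{pmatrix}
=\begin{pmatrix}1&0\\ t\eta&1\end{pmatrix}\begin{pmatrix}\xi&0\\0&\xi^{-1}\end{pmatrix}\begin{pmatrix}1&\eta\\0&1\end{pmatrix},$$
where $\xi=(1+z^2t)/(1-z^2t)$ and $\eta=2z/(1+z^2t)$. By the Campbell--Hausdorff formula the same factorization holds in $U(\g\otimes\Q)[[z]]$. The outer factors are exponentials of integral combinations of the commuting elements $f(n)$, respectively $e(n)$. The middle factor is $P_+(-z^2)P_+(z^2)^{-1}$. Thus $\Gamma^+$ has coefficients in $U$. Now apply $\dagger$ and take powers.
\end{proof}

\subsection{Fock spaces}
Let $\cH\subset\Q[B(-1),B(-3),\dots]$ be the $\cO$--algebra generated by the coefficients of $\Gamma^-(z)$. It contains every $B(-n)$, as one sees from the logarithmic derivative of $\Gamma^-(z)$. For $\kappa\in\cO^\times$ we regard $\cH$ as a lattice in the Fock space of level $\kappa$. By (\ref{contr}) it is stable under the coefficients of $\Gamma^\pm(z)^\gamma$ for $\gamma\in\cO$.

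\begin{lemma}\label{fock}
For $\kappa\in\cO^\times$, the contravariant form is a perfect pairing over $\cO$ on each graded piece of $\cH$.
\end{lemma}

\begin{proof}
Identify $B(-n)$ with the $n$-th power sum. Then the Schur $Q$-functions $Q_\mu$, with $\mu$ strict, form a basis of $\cH$. For $\kappa=1/2$ we have $(Q_\mu,Q_{\mu'})=2^{\ell(\mu)}\delta_{\mu\mu'}$; see \cite[III.8]{Mac}. In general $(a,a')_\kappa=(a,\theta a')_{1/2}$, where $\theta$ multiplies each $B(-n)$ by $2\kappa$. Since $\theta\,\Gamma^-(z)=\Gamma^-(z)^{2\kappa}$ and $2\kappa\in\cO^\times$, the map $\theta$ is an automorphism of $\cH$.
\end{proof}

Let $\Omega=\{u\in V_\cO\mid B(n)u=0\text{ for }n>0\}$. Let $\overline\Omega$ be the quotient of $\Omega/p\Omega$ by the radical of the contravariant form.

\begin{lemma}\label{vacuum}
$V_\cO=\cH\otimes_\cO\Omega$ and $L(\lambda)=\cH\otimes_\cO\overline\Omega$.
\end{lemma}

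\begin{proof}
Since $k\neq0$, we have $V_\Q=\cH\otimes\Omega\otimes\Q$, and the form is the product of the forms on the factors. Lemma \ref{lattice}(2) gives $\cH\otimes\Omega\subset V_\cO$. Let $\{a_i\}$ and $\{a_i^*\}$ be dual homogeneous bases of $\cH$, and let $u=\sum a_i\otimes\omega_i\in V_\cO$ with $\omega_i\in\Omega\otimes\Q$. Then $V_\cO$ contains
$$(a_i^*)^\dagger u=1\otimes\omega_i+\sum_{\deg a_j>\deg a_i}(a_i^*)^\dagger a_j\otimes\omega_j .$$
By descending induction on $\deg a_i$, all $\omega_i$ lie in $\Omega$. The second assertion follows from Lemma \ref{fock}.
\end{proof}

\section{The $Z$--algebra modulo $p$}

Following \cite{LW2}, define on $V_\Q$
$$Z(z)=\Gamma^-(z)^{-1/k}X(z)\,\Gamma^+(z)^{-1/k}=\sum_{n\in\Z}Z(n)z^{-n}.$$
By (\ref{rel}) the operators $Z(n)$ commute with all $B(i)$, and by Lemma \ref{lattice} they preserve $V_\cO$. So they act on $\Omega$. Since $Z(z)^\dagger=Z(-1/z)$, they also act on $\overline\Omega$. Formula (\ref{contr}) gives
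\begin{multline}\label{ZX}
\prod_{i<j}\varphi(z_j/z_i)^{2/k}\,Z(z_1)\cdots Z(z_r)\\
=\prod_i\Gamma^-(z_i)^{-1/k}\;X(z_1)\cdots X(z_r)\;\prod_i\Gamma^+(z_i)^{-1/k}.
\end{multline}

\begin{lemma}\label{span}
$\Omega$ is spanned over $\cO$ by the vectors $Z(n_1)\cdots Z(n_r)v$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be their span. Then $\cH\otimes\Omega'$ is stable under $B(n)$ and under $X(z)=\Gamma^-(z)^{1/k}Z(z)\Gamma^+(z)^{1/k}$. By Lemma \ref{lattice}(1) it equals $V_\cO$.
\end{proof}

We call a series of operators on a space $M$ \emph{regular} if it maps each vector into $M[[z_1,\dots,z_r]][z_1^{-1},\dots,z_r^{-1}]$. In a regular series we may substitute $z_i=\pm z_j$.

For a field $a(z)=\sum a_nz^{-n}$ put $a_+(z)=a_0/2+\sum_{n>0}a_nz^{-n}$, and define
$$\no{a(z)b(w)}=(a(z)-a_+(z))\,b(w)+b(w)\,a_+(z).$$
The next proposition is a form of the generalized commutation relation of \cite{LW2}. The identification of its regular term with the Sugawara field follows \cite[Section 7]{AJM}.

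\begin{proposition}\label{two}
Put $x=-w/z$. Then
$$\varphi(w/z)^{2/k}Z(z)Z(w)=\frac{kx}{(1-x)^2}+R(z,w),$$
where the fraction is expanded in powers of $x$. The series $R(z,w)$ is regular and symmetric, and its coefficients preserve $V_\cO$. Moreover,
$$R(z,-z)=\cS(z)-\frac pk\,\no{B(z)^2},\qquad \cS(z)=\no{H(z)^2}+2\,\no{E(z)F(z)}+2\,\no{F(z)E(z)}.$$
\end{proposition}

\begin{proof}
Denote the left side by $N(z,w)$. By (\ref{rel}), $(z+w)^2[X(z),X(w)]=0$. So (\ref{ZX}) shows that $(z+w)^2N(z,w)$ is symmetric and regular. Also by (\ref{rel}),
\begin{equation}\label{XX}
X(z)X(w)=\no{X(z)X(w)}-B(w)\frac{1+x}{1-x}+\frac{kx}{(1-x)^2}.
\end{equation}
Set $x=e^s$, $B=B(z)$ and $B'=z\,\partial_zB(z)$. The normally ordered product of the four exponentials in (\ref{ZX}) equals
$$1+\frac2k\,sB+s^2\Bigl(\frac1kB'+\frac2{k^2}\no{B^2}\Bigr)+O(s^3).$$
The middle term of (\ref{XX}) is $-2B/s-2B'+O(s)$, and $x/(1-x)^2=s^{-2}+O(1)$. Inserting these expansions into (\ref{ZX}), we get
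\begin{align*}
N-\frac{kx}{(1-x)^2}={}&\Bigl(\frac{2B}s+B'+\frac2k\no{B^2}\Bigr)-\Bigl(\frac{2B}s+2B'+\frac4k\no{B^2}\Bigr)\\
&+\no{X(z)X(-z)}+O(s).
\end{align*}
The poles cancel. Hence the regular series $(1-x)^2N-kx$ is divisible by $(1-x)^2$, and the quotient $R$ is regular and symmetric, with
$$R(z,-z)=\no{X(z)X(-z)}-B'-\frac2k\no{B^2}.$$
The coefficients of $R$ preserve $V_\cO$ because those of $N$ do.

By symmetry $R(z,-z)$ is even in $z$, so it equals the even part of the last expression. The series $B'$ is odd, and the even part of $\no{X(z)X(-z)}$ is $\no{H^2}-\no{(F-E)^2}$. Since $-2/k=1-p/k$ and $B=E+F$, the formula follows.
\end{proof}

\begin{corollary}\label{central}
$R(z,-z)$ acts on $L(\lambda)$, and hence on $\overline\Omega$, as the scalar $m^2$.
\end{corollary}

\begin{proof}
The coefficients of $R(z,-z)$ commute with every $B(n)$. On $V(\lambda)$ they coincide with those of $\cS(z)$, which commute with $X(0)=h(0)-c/2$. The elements $B(n)$ and $X(0)$ generate $\g$. So the coefficients of $R(z,-z)$ are homogeneous $\g$--endomorphisms of $V(\lambda)=U(\g)v$.

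Those which lower the principal degree kill $v$, so they vanish. The image of one which raises the principal degree is a proper graded submodule, so it lies in the radical. The constant term sends $v$ to $X(0)^2v=m^2v$.
\end{proof}

We also need the standard relation for $k$-fold products at level $k$ (cf.\ \cite{LW2}, \cite{MP}).

\begin{proposition}\label{kfold}
The series
$$T(z_1,\dots,z_k)=\prod_{i<j}(z_i+z_j)^2\varphi(z_j/z_i)^{2/k}\;Z(z_1)\cdots Z(z_k)$$
is regular, and $T(z,\dots,z)=\varepsilon z^{k(k-1)}$ with $\varepsilon\in\cO^\times$.
\end{proposition}

\begin{proof}
The series $T_X=\prod_{i<j}(z_i+z_j)^2X(z_1)\cdots X(z_k)$ is symmetric, and hence regular. Embed $V_\Q$ in a tensor product of $k$ integrable modules of level one. By \cite{LW1}, $X(z)$ acts on the $i$-th factor as $X_i(z)=\pm\frac12\Gamma_i^-(z)\Gamma_i^+(z)$.

By (\ref{contr}), $(z+w)^2X_i(z)X_i(w)$ is divisible by $(z-w)^2$. So on the diagonal only the $k!$ terms involving each tensor factor once survive, and
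$$T_X(z,\dots,z)=\pm k!\,2^{-k}(2z)^{k(k-1)}\,\Gamma^-(z)\Gamma^+(z).$$
Now apply (\ref{ZX}) and recall that $k<p$.
\end{proof}

\section{Construction of irreducible Clifford modules}\label{clifford}

Let $\Pi$ be the reduction modulo $p$ of a second copy of $\cH$, taken at level $\kappa=1/(2k)$. We multiply its degrees by $p$. Denote the series $\Gamma^\pm(\zeta)$ acting on $\Pi$ by $Y^\pm(\zeta)$, and put $Y(\zeta)=Y^-(\zeta)Y^+(\zeta)$. By (\ref{contr}),
\begin{equation}\label{YY}
Y(\zeta_1)\cdots Y(\zeta_r)=\prod_{i<j}\varphi(\zeta_j/\zeta_i)^{1/k}\;\no{Y(\zeta_1)\cdots Y(\zeta_r)},
\end{equation}
where normal ordering places every $Y^+$ on the right. On $M=\overline\Omega\otimes_\F\Pi$ define
$$G(z)=Z(z)\otimes Y(z^p)=\sum_{n\in\Z}G(n)z^{-n}.$$
Each $G(n)$ acts on a given vector as a finite sum, and it lowers the degree by $n$. The product form on $M$ is nondegenerate by Lemma \ref{fock}. Since $p$ is odd, $G(n)^\dagger=(-1)^nG(-n)$.

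The reason for this definition is the identity
$$\varphi(x^p)^{1/k}=\varphi(x)^{p/k}=\varphi(x)\,\varphi(x)^{2/k}\qquad\text{in }\F[[x]].$$
Together with (\ref{YY}) it gives
\begin{multline}\label{GG}
G(z_1)\cdots G(z_r)=\prod_{i<j}\varphi(z_j/z_i)\\
\times\Bigl(\prod_{i<j}\varphi(z_j/z_i)^{2/k}Z(z_1)\cdots Z(z_r)\Bigr)\otimes\no{Y(z_1^p)\cdots Y(z_r^p)}.
\end{multline}

\begin{proposition}\label{anti}
On $M$ we have $\{G(n),G(n')\}=2(-1)^n(m^2-n^2)\,\delta_{n+n',0}$.
\end{proposition}

\begin{proof}
Let $x=-w/z$ and $J(z,w)=\no{Y(z^p)Y(w^p)}$. By (\ref{GG}) and Proposition \ref{two},
$$G(z)G(w)=\Bigl(\frac{1+x}{1-x}\,R(z,w)+k\,\frac{x(1+x)}{(1-x)^3}\Bigr)\otimes J(z,w).$$
The series $R$ and $J$ are regular and symmetric. Interchanging $z$ and $w$ replaces $x$ by $x^{-1}$. Since
$$\frac{1+x}{1-x}=1+2\sum_{n>0}x^n,\qquad \frac{x(1+x)}{(1-x)^3}=\sum_{n>0}n^2x^n,$$
we obtain
$$\{G(z),G(w)\}=\Bigl(2R(z,w)\sum_{n\in\Z}x^n+k\sum_{n\in\Z}n^2x^n\Bigr)\otimes J(z,w).$$
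Now $J$ is a regular series in $z^p$ and $w^p$. By (\ref{contr}) it equals $1$ when $w^p=-z^p$. Hence $J-1$ is divisible by $z^p+w^p=(z+w)^p$. Both sums over $\Z$ are annihilated by $(z+w)^3$, and $p\ge3$. So we may replace $J$ by $1$.

In the first term we may also replace $R(z,w)$ by $R(z,-z)$, which is $m^2$ by Corollary \ref{central}. As $k=-2$ in $\F$, the right side becomes $2\sum_n(m^2-n^2)x^n$.
\end{proof}

We next show that the auxiliary space $\Pi$ can be recovered from the operators $G(n)$.

\begin{proposition}\label{cyclic}
The vector $v\otimes1$ generates $M$ under the operators $G(n)$.
\end{proposition}

\begin{proof}
Let $M'$ be the subspace which it generates. By (\ref{GG}),
$$\prod_{i<j}(z_i+z_j)^3\,G(z_1)\cdots G(z_k)=\prod_{i<j}(z_i-z_j)\;T(z_1,\dots,z_k)\otimes\no{Y(z_1^p)\cdots Y(z_k^p)}.$$
Multiplication by a nonzero polynomial is injective on $(M/M')[[z_1,\dots,z_k]][z_1^{-1},\dots,z_k^{-1}]$. Hence the coefficients of the regular series $T\otimes\no{Y(z_1^p)\cdots Y(z_k^p)}$ preserve $M'$. Set all $z_i$ equal. By Proposition \ref{kfold}, $M'$ is stable under the coefficients of $1\otimes Y_k(\zeta)$, where $Y_k(\zeta)=Y^-(\zeta)^kY^+(\zeta)^k$. We have
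$$\prod_{i<j}\varphi(\zeta_j/\zeta_i)^{-k}\;Y_k(\zeta_1)\cdots Y_k(\zeta_r)\,1=Y^-(\zeta_1)^k\cdots Y^-(\zeta_r)^k\,1 .$$
Since $k$ is a unit of $\cO$, the coefficients of the right sides span $\Pi$. Therefore
\begin{equation}\label{fill}
\omega\otimes1\in M'\quad\Longrightarrow\quad\omega\otimes\Pi\subset M'.
\end{equation}

Let $\Omega'=\{\omega\in\overline\Omega\mid\omega\otimes\Pi\subset M'\}$. Then $v\in\Omega'$. Write $Y^-(\zeta)1=1+\sum_{j>0}\pi_j\zeta^j$. For $\omega\in\Omega'$,
$$Z(n)\omega\otimes1=G(n)(\omega\otimes1)-\sum_{j>0}Z(n+pj)\omega\otimes\pi_j .$$
We have $Z(n)\omega=0$ for large $n$. So descending induction on $n$ and (\ref{fill}) give $Z(n)\omega\in\Omega'$ for all $n$. By Lemma \ref{span}, $\Omega'=\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The relations are those of Proposition \ref{anti}. The vector $v\otimes1$ is annihilated by $G(n)$ for $n>0$, and it is an eigenvector of $G(0)$. By Proposition \ref{cyclic}, $M$ is spanned by the vectors $G(-n_1)\cdots G(-n_r)(v\otimes1)$ with $n_1>\dots>n_r>0$.

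Let $n>0$ and $n\equiv\pm m \bmod p$. Then $G(n)$ anticommutes with every $G(n')$ and kills $v\otimes1$, so $G(n)=0$ on $M$. Since the form on $M$ is nondegenerate, the adjoint operator vanishes too, that is, $G(-n)=0$. Thus the vectors listed in the theorem span $M$.

By the anticommutation relations these vectors are pairwise orthogonal, with norms $\prod_i2(m^2-n_i^2)\ne0$. So they are linearly independent.
\end{proof}

\section{Characters of the modules of level $p-2$}\label{characters}

We write $\ch_u$ for the character in the principal gradation. It is obtained by the substitution $y=u^{-1}$, $q=u^2$. In this section $\prod'$ denotes the product over all $n\ge1$ with $n\not\equiv0,\pm m\bmod p$.

\begin{corollary}\label{principal}
$\displaystyle \ch_uL(\lambda)=\prod_{n\ge1}(1-u^{2n-1})^{-1}\;{\prod}'(1+u^n).$
\end{corollary}

\begin{proof}
By Theorem \ref{real}, $\ch_u\overline\Omega\cdot\ch_u\Pi=\prod_{n\not\equiv\pm m}(1+u^n)$. By Euler's identity,
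$$\ch_u\Pi=\prod_{n\ge1}(1-u^{p(2n-1)})^{-1}=\prod_{n\ge1}(1+u^{pn}).$$
Hence $\ch_u\overline\Omega=\prod'(1+u^n)$, and Lemma \ref{vacuum} gives the formula.
\end{proof}

To pass to the full character we use the Casimir operator
\begin{equation}\label{casimir}
\tfrac12h(0)^2+h(0)+2f(0)e(0)+\sum_{n>0}\bigl(h(-n)h(n)+2e(-n)f(n)+2f(-n)e(n)\bigr).
\end{equation}
On modules of level $-2$ whose principal degrees are bounded below, it commutes with $\g$. The usual computation \cite[Section 12.8]{K} is valid over $\Z[1/2]$. On a singular vector with $h(0)$--eigenvalue $\nu$ it acts by $((\nu+1)^2-1)/2$.

\begin{proof}[Proof of Theorem \ref{decomp} and Theorem \ref{main}(1)]
A composition factor of the $U$--module $V(\lambda)$ is integrable. So it has the form $L(\mu)$ with $\mu$ dominant of level $p-2$:
$$\mu=(p-1-m')\Lambda_0+(m'-1)\Lambda_1-n\delta,\qquad 1\le m'\le p-1 .$$
Since $\lambda-\mu$ lies in the root lattice, $m'\equiv m\bmod2$. The operator (\ref{casimir}) is a scalar on $V(\lambda)=U(\g)v$, so $m'\equiv\pm m\bmod p$. But $p-m$ and $m$ have different parities. Hence $m'=m$ and $\mu=\lambda-n\delta$.

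The module $L(\lambda-n\delta)$ is $L(\lambda)$ with a shifted grading. Therefore
$$\ch V(\lambda)=C(q)\,\ch L(\lambda),\qquad C(q)=\sum_{n\ge0}[V(\lambda):L(\lambda-n\delta)]\,q^n .$$
The Weyl--Kac formula \cite{K} reads
\begin{equation}\label{WK}
\ch V(\lambda)=\frac{\sum_{j\in\Z}\bigl(y^{pj}q^{pj^2+mj}-y^{pj-m}q^{pj^2-mj}\bigr)}{D(y,q)\prod_{n\ge1}(1-q^n)} .
\end{equation}
By the Jacobi triple product identity, its principal specialization is
$$\ch_uV(\lambda)=\prod_{n\ge1}(1-u^{2n-1})^{-1}\;{\prod}'(1-u^n)^{-1}.$$
Dividing by the formula of Corollary \ref{principal}, we get $C(u^2)=\prod'(1-u^{2n})^{-1}$. This proves Theorem \ref{decomp}. Theorem \ref{main}(1) follows from (\ref{WK}) and Lemma \ref{lattice}(1).
\end{proof}

\begin{example}
For $p=3$ the product in Theorem \ref{decomp} is empty, and we recover the irreducibility of the Weyl modules of level one.

For $p=5$ and $\lambda=3\Lambda_0$ the product is the Rogers--Ramanujan series
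$$\prod_{n\ge0}(1-q^{5n+2})^{-1}(1-q^{5n+3})^{-1}.$$
Here $\ch_u\Omega=1+u^2+u^3+u^4+\cdots$, while $\ch_u\overline\Omega$ has no term $u^4$. This can be checked directly. Proposition \ref{two} gives
\begin{align*}
\sum_{n\ge0}(Z(-n)v,Z(-n)v)\,x^n&=\varphi(x)^{2/3}\Bigl(\frac94+\frac{3x}{(1-x)^2}\Bigr)\\
&=\frac94+4x^2+\frac{16}9x^3+\frac{40}9x^4+\cdots,
\end{align*}
and the coefficient of $x^4$ is divisible by $5$ exactly once.
\end{example}

\begin{remark}\label{higher}
Theorem \ref{main}(1) resembles Arakawa's character formula at the critical level over $\mathbb C$ \cite{Ar}, with the finite root system replaced by the affine one. This suggests the following formula for a simply laced affine algebra of rank $\ell$ and a dominant weight $\lambda$ of level $p-h^\vee>0$:
$$\ch L(\lambda)=\ch V(\lambda)\,\prod_{n\ge1}(1-q^n)^{\ell}\prod_{\beta>0}\bigl(1-q^{(\lambda+\rho,\beta)}\bigr)^{-\operatorname{mult}\beta}.$$
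We have proved it only for $\ell=1$.
\end{remark}

\section{Irreducibility of baby Wakimoto modules}\label{baby}

In this section we work over $K$ and prove Theorem \ref{main}(2). The argument is in the spirit of \cite{Mat}, and of the proof of the Kac--Kazhdan formula in \cite{F}. Let $I=\{0,1,\dots,p-2\}\subset K$.

\begin{lemma}\label{extremal}
If $\nu\notin I$, then for all $N\ge0$ the vectors
$$u_N=\prod_{i=0}^Nf(-i)^{p-1}v,\qquad u_N'=\prod_{i=1}^Ne(-i)^{p-1}v$$
are nonzero in $L_\nu$.
\end{lemma}

\begin{proof}
The elements $f(n)^p$ are central and have nonzero degree, so they vanish on $L_\nu$. Put $u_{-1}=v$. We claim that $e(N)u_{N-1}=0$.

Commuting $e(N)$ to the right produces terms of two kinds. Terms of the first kind end in $e(N)v$ or in $h(N-i)v$ with $i<N$, so they are zero. In terms of the second kind, a pair $f(-i),f(-i')$ with $i,i'<N$ is replaced by $f(N-i-i')$. The index $N-i-i'$ is larger than both $-i$ and $-i'$. So this factor either kills $v$ or completes a $p$-th power. This proves the claim.

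The elements $e(N)$, $f(-N)$, $h(0)+Nc$ form an $sl_2$--triple. The last of them acts on $u_{N-1}$ by $\nu-2(p-1)N-2N=\nu$. Hence
$$e(N)^{p-1}u_N=(p-1)!\prod_{i\in I}(\nu-i)\;u_{N-1},$$
and $u_N\neq0$ by induction. The diagram automorphism interchanges $f(-i)$ and $e(-i-1)$. It replaces $\nu$ by $-2-\nu$, and this substitution preserves $I$. So $u'_N\neq0$ as well.
\end{proof}

Let $a(z)=\sum a(n)z^{-n-1}$ and $a^*(z)=\sum a^*(n)z^{-n}$, where $[a(n),a^*(n')]=\delta_{n+n',0}$. Wakimoto's formulas \cite{W}
\begin{gather*}
\sum e(n)z^{-n-1}=a(z),\qquad \sum h(n)z^{-n-1}=-2\,\no{a^*(z)a(z)}+\nu z^{-1},\\
\sum f(n)z^{-n-1}=-\no{a^*(z)^2a(z)}-2\,\partial_za^*(z)+\nu z^{-1}a^*(z),
\end{gather*}
with the usual normal ordering of free fields, are defined over $\Z[\nu]$. They give an action of level $-2$ on the polynomial ring over $K$ in the variables $a(-n)$, $n\ge1$, and $a^*(-n)$, $n\ge0$. The quotient by the $p$-th powers of the variables is the baby Wakimoto module $W_\nu$ of \cite{AW}. Its character is $D(y^p,q^p)/D(y,q)$. So Theorem \ref{main}(2) follows from the next result.

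\begin{proposition}
If $\nu\notin I$, then $W_\nu\cong L_\nu$.
\end{proposition}

\begin{proof}
Consider a singular vector of degree $(j,d)$ in a graded subquotient of $W_\nu$. We first show that $j=0$. The module which it generates has the quotient $L_{\nu+2j}$. Moreover $\nu+2j\notin I$. This is clear if $\nu\notin\F$, and for $\nu=-1$ it follows from (\ref{casimir}).

Put $d_N=(p-1)N(N+1)/2$. By Lemma \ref{extremal}, $W_\nu$ has nonzero components in the degrees
$$(j+(p-1)N,\;d+d_N)\qquad\text{and}\qquad(j-(p-1)(N+1),\;d+d_N).$$
Each variable occurs in a monomial at most $p-1$ times. So if $j>0$, a monomial of $y$--degree $j+(p-1)N$ has $q$--degree at least $d_N+j(N+1)$. If $j<0$, a monomial of $y$--degree $j-(p-1)(N+1)$ has $q$--degree at least $d_N+|j|(N+1)$. Taking $N\ge d$ gives a contradiction in both cases. Thus $j=0$.

A nonzero graded submodule of $W_\nu$ contains a singular vector. This vector is killed by $e(n)=\partial/\partial a^*(-n)$ for $n\ge0$, so it involves only the variables $a(-n)$. Since $j=0$, it is a constant. Hence every nonzero graded submodule contains $1$.

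Suppose that $W'=W_\nu/U(\g)1$ is nonzero, and take a nonzero homogeneous vector of least principal degree in $W'$. It is singular, so it has $j=0$. Every monomial with $j=0$, other than $1$, is divisible by some $a(-n)=e(-n)$ with $n\geq1$. So our vector lies in $\sum_{n\ge1}e(-n)W'$, which contradicts the minimality of its principal degree. Therefore $W_\nu$ is generated by $1$ and is irreducible.
\end{proof}

\end{document}
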